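\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definit}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}

\begin{document}

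\title{Serrin's and Alexandrov's theorems in almost convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Serrin's theorem for the torsion problem and Alexandrov's soap bubble theorem in cones that are close to a convex one but need not be convex. Rigidity holds for all domains if the cone is strictly mean convex and its negative curvatures are small. If the curvature is merely bounded, it holds for star-shaped domains, and for domains whose isoperimetric ratio stays a fixed amount below that of a half-ball. We also obtain a Heintze--Karcher inequality and a Lipschitz stability estimate, and we show that Serrin's theorem can fail without these hypotheses. This answers a question of Pacella, Poggesi and Roncoroni.
\end{abstract}

\keywords{Serrin's overdetermined problem, nonconvex cones, constant mean curvature, rigidity, integral identities, stability}
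\subjclass{Primary 35N25, 53A10; Secondary 35B35, 35A23}

\maketitle

\section{Introduction}

This paper concerns the role of convexity in the theorems of Serrin and Alexandrov for cones. Both are known in convex cones \cite{CP,CR,PT}, where they have been made quantitative in \cite{PPR,Pog}. Pacella, Poggesi and Roncoroni \cite[Introduction]{PPR} conjectured that the Serrin-type theorem, and with it their stability estimates, should survive in almost convex cones, as the isoperimetric inequality does by a result of Baer and Figalli \cite{BF}. We prove this under each of three hypotheses, all of which rule out half-balls resting on the boundary of the cone, and we show that it is false if no hypothesis is added.

Let $\Si\subset\RR^N$, $N\ge3$, be an open cone with vertex at the origin, smooth away from the vertex. We write $\nu$ for its exterior unit normal, $\II(\zeta,\zeta)=\lan\na_\zeta\nu,\zeta\ran$ for the second fundamental form of $\pa\Si$, and $H_\Si$ for the trace of $\II$. By a \emph{domain} we mean a nonempty, bounded, connected, relatively open set $\Om\subset\ol\Si$, and we put
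$$
\Ga_0=\ol\Om\setminus\Om,\qquad \Ga_1=(\Om\cap\pa\Si)\setminus\{0\}.
$$
A \emph{torsion function} of $\Om$ is a function $u\in C(\ol\Si)\cap W^{1,2}_{loc}(\Om)$, positive in $\Om$ and zero elsewhere, that solves weakly
\begin{equation}\label{eq:torsion}
\begin{cases}
-\De u=N &\text{in }\Om\cap\Si,\\
u=0 &\text{on }\Ga_0,\\
u_\nu=0 &\text{on }\Ga_1.
\end{cases}
\end{equation}
(The sign is opposite to that in \cite{PPR}.) Serrin's overdetermined condition \cite{Se} will be understood as follows: for some constant $c>0$,
\begin{equation}\label{eq:over}
|\na u(x)|\to c\quad\text{as }\dist(x,\Ga_0)\to0,\ x\in\Om .
\end{equation}
No regularity of $\Ga_0$ is required. Conditions \eqref{eq:torsion} and \eqref{eq:over} lead to the identity
\begin{equation}\label{eq:zero}
\int_\Om u\,|\na^2u+\Id|^2\,dx+\int_{\Ga_1}u\,\II(\na u,\na u)\,dS=0 .
\end{equation}
In a convex cone both terms are nonnegative. Hence $\na^2u=-\Id$, and $\Ga_0$ lies on a sphere.

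If $\II$ has a small negative part, one would like to absorb the second term of \eqref{eq:zero} into the first by trace and Poincar\'e inequalities. But the constants in those inequalities depend on $\Om$, which is the unknown of the problem. It may have thin necks or small holes, or lie far from the vertex.

We work with the following class of cones. Write $x=(x',x_N)$. Fix a number $\La$ and a convex cone $\Si_0=\{x_N>g_0(x')\}$, where $g_0$ is convex and $1$-homogeneous, and satisfies $g_0>0$ and $|\na^2g_0|\le\La/|x'|$ for $x'\ne0$. Up to a rotation, $\Si_0$ is an arbitrary convex cone with $C^{1,1}$ cross-section whose closure contains no line. We call $\Si=\{x_N>g(x')\}$ \emph{$\ve$-almost convex} if $g$ is $1$-homogeneous, smooth for $x'\neq0$, and
\begin{equation}\label{eq:almost}
|g-g_0|\le\ve|x'|,\qquad |\na^2g|\le\La/|x'| .
\end{equation}
As in \cite{BF}, the two cones are close in the uniform sense while the curvature is only bounded. In particular, the negative part of $\II$ need not be small.

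Fix also $\beta\in(0,1)$. The three hypotheses are:
\begin{itemize}
\item[(A)] \emph{Mean convexity}: $H_\Si\ge\beta$ and $\II\ge-\ve$ on $\pa\Si\cap\Sph^{N-1}$.
\item[(B)] \emph{Star-shapedness}: $t\,\Om\subset\Om$ for $0<t<1$.
\item[(C)] \emph{Volume below the half-ball}: $|\Om|\le(1-\beta)\,|B_c|/2$.
\end{itemize}

\begin{thm}[Serrin's theorem in almost convex cones]\label{thm:serrin}
There is $\ve_0=\ve_0(N,g_0,\La,\beta)>0$ with the following property. Let $\Si$ be $\ve$-almost convex with $\ve\le\ve_0$, and let $\Om$ be a domain with a torsion function $u$ satisfying \eqref{eq:over}. Assume one of {\rm(A)}, {\rm(B)}, {\rm(C)}. Then either
$$
\Om=\ol\Si\cap B_c(0)\quad\text{and}\quad u=\frac{c^2-|x|^2}{2}\ \text{ in }\Om,
$$
or $\Om$ is a ball contained in $\Si$. The second possibility does not occur under {\rm(B)} or {\rm(C)}.
\end{thm}

Hypothesis (A) places no restriction on $\Om$. For $N=3$ it forces $\Si$ to be convex, but for $N\ge4$ it does not. For example, the nonconvex cones
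\begin{equation}\label{eq:example}
\big\{x_N>0,\ \ (x_2^2+\dots+x_{N-1}^2-\tau x_1^2)\,x_N^2+x_1^4<x_N^4\big\},\qquad N\ge4,
\end{equation}
are covered by the theorem for small $\tau>0$. Hypotheses (B) and (C) apply to nonconvex cones in every dimension $N\ge3$. Case (B) confirms, for almost convex cones, the conjecture on star-shaped domains made in \cite[Introduction]{PT}. When $\Ga_0$ is smooth we have $c=N|\Om|/|\Ga_0|$, and (C) says that $|\Ga_0|^N/|\Om|^{N-1}$ is at most $1-\beta$ times the same ratio for a half-ball in a half-space. If $\beta$ is small in terms of $\Si_0$, this covers every domain whose ratio does not exceed that of the sector.

We call $\Om$ \emph{regular} if $\Ga_0$ is a smooth compact embedded hypersurface with $0\notin\Ga_0$, which has $\Om$ on one side and meets $\pa\Si$ orthogonally along $\pa\Ga_0=\Ga_0\cap\pa\Si$. In this case $n$ denotes the exterior unit normal to $\Ga_0$, and $H$ the sum of its principal curvatures.

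\begin{thm}[Alexandrov's theorem in almost convex cones]\label{thm:alex}
Let $\Si$ be as in Theorem \ref{thm:serrin}, and let $\Om$ be a regular domain with constant $H$. Then $H>0$. If one of {\rm(A)}, {\rm(B)}, {\rm(C)} holds with $c=(N-1)/H$, then $\Om$ is as in the conclusion of Theorem \ref{thm:serrin}.
\end{thm}

The next result contains the extension of the Lipschitz stability estimate \cite[Theorem 1.1]{PPR}. We write $\de_{\Ga_0}$ for the distance to $\Ga_0$.

\begin{thm}[Heintze--Karcher inequality and Lipschitz stability]\label{thm:stab}
Let $\Si$ be as in Theorem \ref{thm:serrin}, let $\Om$ be a regular domain with torsion function $u$, and assume {\rm(A)} or {\rm(B)}.

{\rm(i)} If $H>0$ on $\Ga_0$, then
$$
\int_{\Ga_0}\frac{N-1}{H}\,dS\ge N|\Om|,
$$
with equality only for sectors centered at the vertex and for balls.

{\rm(ii)} Let $c=N|\Om|/|\Ga_0|$ and suppose that $|\na u|\ge m>0$ on $\Ga_0$. Let $z\in\RR^N$ and $K\ge0$ be such that $\lan z,\nu\ran=0$ on $\Ga_1$ and
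\begin{equation}\label{eq:K}
\|x-z+\na u\|_{L^2(\Om)}\le K\,\|\de_{\Ga_0}(\na^2u+\Id)\|_{L^2(\Om)} .
\end{equation}
Then, with $C=C(N,g_0,\La,\beta)$,
$$
\big\||x-z|-c\big\|_{L^2(\Ga_0)}\le\frac{C(1+K^2)}{m}\,\big\||\na u|^2-c^2\big\|_{L^2(\Ga_0)} .
$$
\end{thm}

The weighted Poincar\'e inequalities recalled in \cite[Section 2]{PPR} do not need convexity. They give \eqref{eq:K} for the point $z$ of \cite[Theorem 1.1]{PPR}, with $K$ the Poincar\'e constant that appears there. In particular, $z=0$ when the normals to $\Ga_1$ span $\RR^N$.

Some hypothesis besides \eqref{eq:almost} is needed in Theorem \ref{thm:serrin}. In the next two statements, closeness of cones refers to their cross-sections.

\begin{thm}[Nonspherical solutions]\label{thm:counter}
Let $\Si_1\subset\RR^N$, $N\ge3$, be a smooth cone whose boundary contains an open piece of a hyperplane. There are smooth cones, arbitrarily close to $\Si_1$ in $C^\infty$, in which \eqref{eq:torsion}--\eqref{eq:over} has a solution with $c=1$ and with $\Ga_0$ not contained in a sphere. The domain $\Om$ is an arbitrarily small $C^{1,\alpha}$ deformation of a unit half-ball, and $u\in C^{1,\alpha}(\ol\Om)\cap W^{2,2}(\Om)$.
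\end{thm}

\begin{cor}[Sharpness of the hypotheses]\label{cor:sharp}
{\rm(i)} Suppose that $\Si_0$ is of class $C^2$ away from the vertex. Then the following are equivalent:
\begin{itemize}
\item $H_{\Si_0}>0$ everywhere;
\item in every smooth cone of some $C^2$ neighborhood of $\Si_0$, all solutions of \eqref{eq:torsion}--\eqref{eq:over} have $\Ga_0$ contained in a sphere.
\end{itemize}

{\rm(ii)} For every $\Si_0$ there is $\La$ such that, for every $\ve>0$, some $\ve$-almost convex cone carries a nonspherical solution with $|\Om|\le(1+\ve)|B_c|/2$. Thus the factor $1/2$ in {\rm(C)} is optimal.
\end{cor}

The main tool is a coercivity estimate that does not depend on the domain. Under (A) or (B), and for $k=0,1$, we show that
\begin{equation}\label{eq:intro coercive}
\int_\Om u^k|\na^2u+\Id|^2\,dx+\int_{\Ga_1}u^k\,\II(\na u,\na u)\,dS\ge\frac12\int_\Om u^k|\na^2u+\Id|^2\,dx
\end{equation}
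for every torsion function for which the integrals converge. Condition \eqref{eq:over} is not used here.

To prove it, we attach to each $x\in\Ga_1$ the paraboloid $p$ with Hessian $-\Id$ that agrees with $u$ to first order at $x$. Either a Riesz potential of $|\na^2u+\Id|$ is large near $x$, or $u$ follows $p$ along most paths that enter the ball $\{p>0\}$. In the second case these paths cannot leave $\Om$, and this replaces the missing information on its shape. The Neumann condition then forces the ball to be centered near the vertex, unless its intersection with $\Si$ is nearly a half-ball. Each of (A), (B), (C) deals with such half-balls in a different way.

We close with some comments on earlier work. The integral identities that we use are those of \cite{Pog,PPR,PT}, which build on \cite{MP,Re,We}. Averaging over paths is a classical device, familiar from Lipschitz truncation \cite{AF}. Lemma \ref{lem:geometry} is a quantitative form of the description of the spheres that meet a convex cone orthogonally, due to Ritor\'e and Rosales \cite[Lemma 4.10]{RR}. The proof of Theorem \ref{thm:counter} follows the perturbation scheme of \cite{FM,LS}, with the cone as a parameter.

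In nonconvex cones, the results of \cite{BF,PT2} identify the \emph{minimizers} of the perimeter and of the torsional energy, extending \cite{LP}. To our knowledge, Theorem \ref{thm:serrin} is the first result that classifies all solutions of Serrin's problem in a nonconvex cone.\footnote{For strictly star-shaped hypersurfaces, \cite[Theorem 1.3]{PT} gives Alexandrov's theorem in any cone under an integral condition on $\pa\Ga_0$; see also \cite{PT2}. The arXiv version of \cite{PT} presents this condition as automatic for orthogonal contact. However, differentiating $\lan n,\nu\ran=0$ along $\pa\Ga_0$ shows that it then reads $\int_{\pa\Ga_0}\lan x,n\ran\,\II(n,n)\ge0$, and the integrand has no sign in a nonconvex cone. We therefore include case (B) in Theorem \ref{thm:alex}, and we do not use that result.} Far from convexity rigidity is known to fail: nonradial minimizers exist when the cross-section is smaller than a hemisphere and its first positive Neumann eigenvalue is below $N-1$ \cite{IPT}. See \cite{Af} for the corresponding eigenvalue problem.

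\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the integral identities and the comparison of $u$ with its paraboloids. In Section \ref{sec:coercive} we prove \eqref{eq:intro coercive} and its substitute under (C). Theorems \ref{thm:serrin}, \ref{thm:alex} and \ref{thm:stab} are deduced in Section \ref{sec:rigidity}. Section \ref{sec:counter} is devoted to Theorem \ref{thm:counter} and Corollary \ref{cor:sharp}, and Section \ref{sec:remarks} to two final remarks.

\section{Preliminary estimates}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:rigidity} the cone $\Si$ is $\ve$-almost convex, with $\ve$ small. Unless we say otherwise, constants depend only on $N,g_0,\La,\beta$. We write $r=|x|$. From \eqref{eq:almost} and interpolation,
\begin{equation}\label{eq:theta}
\theta:=\sup|\na(g-g_0)|\le C\sqrt\ve,\qquad |\II|\le C/r .
\end{equation}

A torsion function $u$ is smooth in $\Om\setminus\{0\}$, up to $\Ga_1$. We set
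$$
V=x+\na u,\quad A=\na V=\na^2u+\Id,\quad P=|\na u|^2+2u,\quad R=\sqrt P,\quad\Theta=\min\{|V|,R\}.
$$
Direct computation and tangential differentiation of $u_\nu=0$ give
\begin{equation}\label{eq:P}
\na P=2A\na u,\qquad\De P=2|A|^2,\qquad P_\nu=-2\,\II(\na u,\na u)\ \text{ on }\Ga_1 .
\end{equation}
Let $\xi$ be the component of $\na u$ orthogonal to $x$. It is also the component of $V$ orthogonal to $x$. Since $x$ lies in the kernel of $\II$, on $\Ga_1$ we have
\begin{equation}\label{eq:xi}
\lan V,\nu\ran=0,\qquad\II(\na u,\na u)=\II(\xi,\xi),\qquad|\xi|\le\Theta .
\end{equation}
For $k\in\{0,1\}$ we define
$$
E_k=\int_\Om u^k|A|^2dx,\qquad I_k=\int_{\Ga_1}u^k\,\II(\na u,\na u)\,dS,\qquad T_k=\int_{\Ga_1}\frac{u^k\Theta^2}{r}\,dS .
$$

\begin{lem}\label{lem:vertex}
If $0\in\Om$, then $|\na u|+r|\na^2u|=O(r^{-1/4})$ as $r\to0$.
\end{lem}

\begin{proof}
The first positive Neumann eigenvalue of the convex set $\Si_0\cap\Sph^{N-1}$ is at least $N-1$. This is proved in \cite{Es} for smooth convex sets, and follows for $\Si_0$ by approximation. By \eqref{eq:theta}, the two cross-sections are $(1+C\theta)$-bi-Lipschitz equivalent. So the corresponding eigenvalue of $\Si\cap\Sph^{N-1}$ equals $\gamma(\gamma+N-2)$ with $\gamma\ge3/4$, if $\ve$ is small.

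Near the vertex, $u+r^2/2$ is a $W^{1,2}$ harmonic function with zero Neumann data. By separation of variables it differs from a constant by $O(r^{3/4})$ in quadratic mean on spheres. Rescaled Schauder estimates on annuli complete the proof.
\end{proof}

Since $N\ge3$, it follows that $|A|^2$ is integrable near the vertex, that $P/r$ is integrable on $\pa\Si$ near the vertex, and that small spheres about the vertex give no contribution in the integrations by parts below.

\begin{lem}[Integral identities]\label{lem:identities}
Let $\Om$ be regular, let $c\in\RR$, and let $\lan z,\nu\ran=0$ on $\Ga_1$. Then
\begin{align}
E_1+I_1&=\frac12\int_{\Ga_0}(|\na u|^2-c^2)\big(|\na u|-\lan x-z,n\ran\big)\,dS,\label{eq:id serrin}\\
\int_{\Ga_0}|\na u|\,|V-z|^2dS&=N\int_\Om|V-z|^2dx+2(E_1+I_1).\label{eq:id trace}
\end{align}
If moreover $H>0$, then
\begin{equation}\label{eq:id HK}
E_0+I_0+\int_{\Ga_0}\frac{(N-1-H|\na u|)^2}{H}\,dS=(N-1)\Big(\int_{\Ga_0}\frac{N-1}{H}\,dS-N|\Om|\Big).
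\end{equation}
\end{lem}

\begin{proof}
We recall the argument, to make clear that convexity is not involved. Near $\pa\Ga_0$, even reflection in Fermi coordinates of $\pa\Si$ turns \eqref{eq:torsion} into a Dirichlet problem with Lipschitz coefficients in a $C^{1,1}$ domain. Hence $u\in W^{2,q}$ there for all $q<\infty$, and the codimension two set $\pa\Ga_0$ can be removed by a cut-off.

The divergence theorem gives $\int_{\Ga_0}|\na u|=\int_{\Ga_0}\lan x-z,n\ran=N|\Om|$ and $\int_\Om|\na u|^2=N\int_\Om u$. Applied to the field $2\lan x-z,\na u\ran\na u-|\na u|^2(x-z)$, it then gives
$$
N\int_\Om P\,dx=\int_{\Ga_0}|\na u|^2\lan x-z,n\ran\,dS .
$$
By \eqref{eq:P}, Green's formula for $u$ and $P$ reads $2(E_1+I_1)+N\int_\Om P=\int_{\Ga_0}|\na u|^3$. These relations yield \eqref{eq:id serrin}.

Next, $\De|V-z|^2=2|A|^2$. On $\Ga_1$ both $x$ and $z$ lie in the kernel of $\II$, so that $\pa_\nu|V-z|^2=-2\,\II(\na u,\na u)$. Green's formula for $u$ and $|V-z|^2$ is \eqref{eq:id trace}.

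Finally, $P_n=2|\na u|(N-1-H|\na u|)$ on $\Ga_0$. Integrating $\De P$, we get $E_0+I_0=(N-1)N|\Om|-\int_{\Ga_0}H|\na u|^2$, which is equivalent to \eqref{eq:id HK}.
\end{proof}

From here to the end of Section \ref{sec:coercive}, we fix $k\in\{0,1\}$ and a torsion function $u$ of an arbitrary domain, with $E_k+T_k<\infty$. Let $F=u^{k/2}|A|$ in $\Om$ and $F=0$ elsewhere, and define
$$
J(x)=\int_{\RR^N}\frac{F(w)\,dw}{|x-w|^{N-3/4}},\qquad
\mu(x)=r^{1/4}\,\sup_{s>0}\,s^{1-N}\!\int_{\pa\Si\cap B_s(x)}J\,dS\quad(x\in\pa\Si\setminus\{0\}).
$$
Since $J$ is lower semicontinuous, $r^{1/4}J\le C\mu$ on $\pa\Si\setminus\{0\}$.

\begin{lem}\label{lem:mu}
We have $\int_{\pa\Si}\mu^2r^{-1}\,dS\le CE_k$.
\end{lem}

\begin{proof}
The map $(x',x_N)\mapsto(x',x_N-g(x'))$ is bi-Lipschitz, so we may replace $\pa\Si$ by $\RR^{N-1}$. The Riesz potential of order $3/4$ maps $L^2(\RR^N)$ to $\dot H^{3/4}(\RR^N)$, whose traces lie in $\dot H^{1/4}(\RR^{N-1})$. By the fractional Hardy inequality, $\int_{\pa\Si}J^2r^{-1/2}dS\le CE_k$. Since $|x'|^{-1/2}$ is an $A_2$ weight on $\RR^{N-1}$, the same bound holds for the maximal function of $J$ \cite{Mu}.
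\end{proof}

The paraboloid attached to $x\in\Ga_1$ is
$$
p(y)=u(x)+\lan\na u(x),y-x\ran-\frac{|y-x|^2}{2}=\frac{R(x)^2-|y-V(x)|^2}{2}.
$$
Note that $\na u(y)-\na p(y)=V(y)-V(x)$, and that $|\na p|\le R(x)$ on the ball $\{p>0\}$.

\begin{definit}
Let $x\in\pa\Si\setminus\{0\}$ and $p(y)=(R^2-|y-V|^2)/2$, with $p(x)>0$. Let $0<\ell\le R$ and $L\ge1$. A point $y\in\ol\Si\setminus\{0\}$ is \emph{$(\ell,L)$-reachable} if
$$
|y-x|\le L\ell\qquad\text{and}\qquad p(y)\ge\big(p(x)+R\ell\big)/L .
$$
An \emph{$(\ell,L)$-patch} is a measurable set of such points, contained in $\pa\Si$, of area at least $\ell^{N-1}/L$.
\end{definit}

This definition makes no reference to $\Om$. The next lemma shows that a reachable point does belong to $\Om$, unless $J$ is large.

\begin{lem}[Two-point estimate]\label{lem:two}
For each $L\ge1$ there are $\de,C>0$, depending also on $L$, such that the following holds if $\theta\le1/(16L^2)$. Let $x\in\Ga_1$, let $y$ be $(\ell,L)$-reachable for the paraboloid attached to $x$, and put
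$$
G=u(x)^{-k/2}\,\ell^{1/4}\big(J(x)+J(y)\big).
$$
If $G\le\de R(x)$, then $y\in\Om$, $u(y)\ge u(x)/C$, and
\begin{equation}\label{eq:two}
|V(y)-V(x)|+|R(y)-R(x)|+\ell^{-1}|u(y)-p(y)|\le CG .
\end{equation}
\end{lem}

\begin{proof}
The map $\Phi(x)=x+(g-g_0)(x')e_N$ preserves volume and sends $\Si_0$ onto $\Si$. For $a\in\ol\Si$ and $z\in\Si$ let
$$
\gamma_{a,z}(t)=\Phi\big((1-t)\Phi^{-1}(a)+t\,\Phi^{-1}(z)\big),\qquad0\le t\le1 .
$$
This curve lies in $\Si$ for $t>0$, because $\Si_0$ is convex. Moreover,
\begin{equation}\label{eq:curves}
|\gamma_{a,z}'|\le2|z-a|,\qquad|\gamma_{a,z}(t)-(1-t)a-tz|\le2\theta t|z-a| .
\end{equation}
The map $z\mapsto\gamma_{a,z}(t)$ is injective, with Jacobian $t^N$. Therefore, for $\rho>0$,
$$
\int_{\Si\cap B_\rho(a)}\int_{\gamma_{a,z}}F\,ds\,dz\le2\rho\int_0^1t^{-N}\!\int_{B_{2t\rho}(a)}F\,dw\,dt\le C\rho^N\!\int_{B_{2\rho}(a)}\frac{F(w)\,dw}{|w-a|^{N-1}}\le C\rho^{N+1/4}J(a).
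$$
We use this with $a=x$ and $a=y$, and with $\rho=2L\ell$. The set $\Si\cap B_{\ell/(4L)}(y)$ has volume at least $\ell^N/C$. So it contains a point $z$ such that the path $\gamma$, made of $\gamma_{x,z}$ followed by $\gamma_{y,z}$ reversed, satisfies
\begin{equation}\label{eq:path}
\int_\gamma F\,ds\le Cu(x)^{k/2}G .
\end{equation}

Write $R=R(x)$. On $B_{\ell/(2L)}(y)$, which contains $\gamma_{y,z}$, we have $p\ge(u(x)+R\ell)/(2L)$. By the concavity of $p$ and \eqref{eq:curves},
$$
p(\gamma_{x,z}(t))\ge\frac{u(x)+tR\ell}{2L}-4\theta LtR\ell\ge\frac{u(x)+tR\ell}{4L}.
$$
Now parametrize $\gamma$ by arc length $s$. We have $s\le4Lt\ell$ on the first piece, and $s\le5L\ell$ throughout. Hence
$$
p(\gamma(s))\ge2b\,(u(x)+Rs),\qquad b=1/(32L^2).
$$
Let $[0,s_*]$ be the largest initial interval on which $u(\gamma(s))\ge b\,(u(x)+Rs)$. On it, $\gamma$ lies in $\Om$ and $|A|\le(bu(x))^{-k/2}F$. So \eqref{eq:path} gives, at $\gamma(s)$,
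$$
|\na u-\na p|=|V-V(x)|\le CG,\qquad|u-p|\le CGs .
$$
If $C\de\le b/2$, it follows that $u(\gamma(s))\ge\frac32b\,(u(x)+Rs)$ on $[0,s_*]$. By continuity, $s_*$ is the whole length of $\gamma$. This proves all the claims except the bound on $R(y)$. That bound follows from the others, because $|\na p|^2+2p\equiv R^2$ gives $|R(y)^2-R^2|\le CRG$.
\end{proof}

\begin{cor}\label{cor:two}
For $L\ge1$ and $\kappa\in(0,1)$ there are $\de,C>0$, depending also on $L$ and $\kappa$, such that the following holds if $\theta\le1/(16L^2)$. Let $x\in\Ga_1$, and let $S$ be either an $(\ell,L)$-patch or a set of $(\ell,L)$-reachable points of volume at least $\ell^N/L$. Suppose that
$$
G_*:=u(x)^{-k/2}(\ell/r)^{1/4}\mu(x)\le\de R(x).
$$
Then the conclusions of Lemma \ref{lem:two} hold, with $G_*$ in place of $G$, for all $y$ in a subset $S'\subset S$ of relative measure at least $1-\kappa$. For these $y$ we also have
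\begin{equation}\label{eq:comparable}
R(x)/2\le R(y)\le2R(x),\qquad|y-x|\le4R(y).
\end{equation}
\end{cor}

\begin{proof}
The mean of $J$ over a patch is at most $Cr^{-1/4}\mu(x)$. Its mean over a ball centered at $x$ is at most $CJ(x)$, because the kernel has the same property. In both cases the mean of $G$ over $S$ is at most $CG_*$, and we apply Chebyshev's inequality. For small $\de$, \eqref{eq:comparable} follows from \eqref{eq:two}, since $x$ and $y$ lie in the ball $\{p>0\}$.
\end{proof}

We take $\kappa=1/2$ unless another value is specified, and we are always free to decrease $\de$. The last lemma of this section involves only the cone.

\begin{lem}[The position of a paraboloid]\label{lem:geometry}
There is $L\ge1$ such that the following holds for small $\ve$. Let $x\in\pa\Si\setminus\{0\}$ and $p(y)=(R^2-|y-V|^2)/2$, with $p(x)>0$ and $\lan V,\nu(x)\ran=0$. Put $\ell=\min\{r,R\}$. Then either
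\begin{itemize}
\item[(o)] there is an $(\ell,L)$-patch on which $|\lan V,\nu\ran|\ge|V|/L$,
\end{itemize}
or $R\le Lr$ and all of the following hold:
\begin{itemize}
\item[(a)] if $H_\Si\ge\beta$ on $\pa\Si\cap\Sph^{N-1}$, there is an $(\ell,L)$-patch at whose points $y$ we have $\II(\zeta,\zeta)\ge R^2/(Lr)$ for every tangent vector $\zeta$ with $|\zeta-\na p(y)|\le R/L$;
\item[(b)] there is an $(\ell,L)$-patch on which $\lan y,\na p(y)\ran-2p(y)\ge rR/L$;
\item[(c)] the set of $(\ell,L)$-reachable points has volume at least $(1-\beta/4)|B_R|/2$.
\end{itemize}
\end{lem}

\begin{proof}
Each assertion becomes weaker as $L$ grows. By scaling we assume $r=1$.

\emph{Step 1: $R\le\eta$, for a small constant $\eta$.} Near $x$, the boundary $\pa\Si$ is a graph over its tangent hyperplane at $x$, and this hyperplane contains $V$. Consider the points of $\pa\Si$ given by
$$
y=V+w-\psi(w)\nu(x),\qquad w\perp\nu(x),\quad|w|\le R/2 .
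$$
Here $|\psi|\le CR^2$, $|\na\psi|\le CR$ and $|\na^2\psi|\le C$. For small $\eta$ these points satisfy $p(y)\ge R^2/4$, so they are $(R,6)$-reachable. Also, $\na p(y)=-w+O(R^2)$.

We have $\lan y,\na p\ran-2p=-\lan x,w\ran+O(R^2)$, and $x$ is a unit tangent vector. So (b) holds on the set where $\lan x,w\ran\le-R/4$.

For $0<\kappa<1$, the points of $\Si\cap B_{(1-\kappa)R}(V)$ are $(R,3/\kappa)$-reachable. They fill a volume of at least $((1-\kappa)^N-C\eta)|B_R|/2$. This gives (c), for $\kappa$ and $\eta$ small.

Under the hypothesis of (a), we have $\De\psi\ge\beta/2$ for small $\eta$. The mean $\bar\psi(t)$ of $\psi$ over $\{|w|=t\}$ then satisfies $\bar\psi'(0)=0$ and $\bar\psi'(t)\ge\beta t/(2N)$. Hence the mean of $\na^2\psi(t\omega)(\omega,\omega)$ over $(t,\omega)\in(0,R/2)\times\Sph^{N-2}$ is at least $\beta/(2N)$. This function is bounded by $C$, so it exceeds $\beta/(4N)$ on a fixed fraction of the product. Discarding small values of $t/R$, we find a set of points $w$, of measure at least $R^{N-1}/C$, on which $\na^2\psi(w)(w,w)\ge R^2/C$. Since $\II=\na^2\psi/\sqrt{1+|\na\psi|^2}$ in these coordinates, (a) follows for $\eta$ small and $L$ large.

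\emph{Step 2: $R\ge\eta$.} We argue by contradiction. Suppose that the statement fails with $L=j$ for data $\Si_j,x_j,V_j,R_j,p_j$, with $\ve_j\to0$. By \eqref{eq:theta}, $\pa\Si_j\to\pa\Si_0$ in $C^1$ away from the origin. Write $V_j=|V_j|e_j$ with $|e_j|=1$. Along a subsequence, $x_j\to x$, $e_j\to e$, $R_j\to R\in[\eta,\infty]$, and
$$
\frac{p_j(y)}{p_j(x_j)+R_j\ell_j}\to q(y)=a_0+\lan b,y-x\ran-a_2|y-x|^2,
$$
because the coefficients are bounded. Here $a_0,a_2\ge0$, and $b$ is tangent to $\pa\Si_0$ at $x$. If $a_0=0$, then $p_j(x_j)=o(R_j)$, so $|\na p_j(x_j)|/R_j\to1$ and $b\ne0$. Whether or not $a_0=0$, the set $O=\{q>0\}$ therefore meets $\pa\Si_0\setminus\{0\}$ near $x$.

If $R<\infty$, then $O=B_R(V)$, where $V=\lim V_j=|V|e$. If $R=\infty$, then $a_2=0$. In that case either $b=0$ and $O=\RR^N$, or $e=b/|b|$ and $O$ is a half-space $\{\lan y,e\ran>s\}$.

Let $\nu_0$ be the normal to $\Si_0$. If $\lan e,\nu_0\ran\ne0$ at some point of $O\cap\pa\Si_0\setminus\{0\}$, then a fixed small ball about that point cuts from $\pa\Si_j$ a patch on which (o) holds, for large $j$. This is a contradiction. Hence
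\begin{equation}\label{eq:tangent}
\lan e,\nu_0\ran=0\quad\text{on every ray of $\pa\Si_0$ that meets $O$.}
\end{equation}
If $0\in O$, then \eqref{eq:tangent} holds on all rays, and $\ol\Si_0$ contains the line $\RR e$. This is excluded, so $0\notin O$.

Define a ball $B=B_\rho(v)$ by $B=O$ if $R<\infty$, and by $B=B_1(e)$ if $R=\infty$. In both cases $B$ and $O$ meet the same rays, $v$ is a positive multiple of $e$, and $|v|\ge\rho$. By \eqref{eq:tangent}, the field $y-v$ is tangent to the $C^{1,1}$ hypersurface $\pa\Si_0\cap B$, which is nonempty and closed in $B$. This hypersurface is therefore a union of radii of $B$. Being $C^1$ at $v$, it is the intersection of $B$ with a hyperplane through $v$. If $|v|=\rho$, then by homogeneity $\pa\Si_0$ contains a closed half-hyperplane, and hence a line, since $N\ge3$. This is again excluded.

We conclude that $R<\infty$, that $|V|>R$, and that $\Si_0\cap B_R(V)$ is a half-ball. In particular, (c) holds for large $j$, as in Step 1. At the point $y=V-te\in\pa\Si_0$, with $t<R$ close to $R$, we have
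$$
\lan y,\na p\ran-2p=t|V|-R^2>0,
$$
where $p=\lim p_j$. So (b) holds for large $j$. Finally, the mean curvature operator is in divergence form, so the mean curvatures of $\pa\Si_j$ tend to zero in the sense of distributions over the flat disc $\pa\Si_0\cap B_R(V)$. Thus the hypothesis of (a) fails for large $j$, and (a) holds trivially. This is the final contradiction.
\end{proof}

\section{Coercivity without convexity}\label{sec:coercive}

For $x\in\Ga_1$ we apply Lemma \ref{lem:geometry} to the paraboloid attached to $x$, and then Corollary \ref{cor:two} with $\ell=\min\{r,R(x)\}$. There are two situations in which
\begin{equation}\label{eq:easy}
u^k\Theta^2\le C(\ell/r)^{1/2}\mu^2\quad\text{at }x .
\end{equation}
The first is when $G_*>\de R(x)$, because $\Theta\le R$. The second is when $G_*\le\de R(x)$ and (o) holds. Indeed, any $y\in S'$ then lies on $\Ga_1$, so that \eqref{eq:xi} and \eqref{eq:two} give
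$$
|V(x)|\le L\,|\lan V(x)-V(y),\nu(y)\ran|\le CG_* .
$$
We call the remaining points of $\Ga_1$ \emph{half-ball points}. At such a point $G_*\le\de R$ and $R\le Lr$, and (a), (b), (c) hold.

\begin{prop}\label{prop:A}
Assume {\rm(A)}. If $\ve$ is small, then $E_k+I_k\ge E_k/2+T_k/C$.
\end{prop}

\begin{proof}
Let $f$ be the positive part of $u^k\,\II(\na u,\na u)$ on $\Ga_1$, and let $I^+=\int_{\Ga_1}f\,dS$. Let $x$ be a half-ball point, and let $S$ be the patch in (a). If $\de$ is small, then for $y\in S'$ the tangent vector $\na u(y)$ is within $R(x)/L$ of $\na p(y)$. Hence $f(y)\ge u(x)^kR(x)^2/(Cr)$. The area of $S'$ is at least $R(x)^{N-1}/C$. By \eqref{eq:comparable} and \eqref{eq:easy}, every $x\in\Ga_1$ therefore satisfies
$$
\frac{u^k\Theta^2}{r}(x)\le C\,\frac{\mu(x)^2}{r}+C\int_{\{y\in\Ga_1:\,|y-x|\le4R(y)\}}R(y)^{1-N}f(y)\,dS_y .
$$
We integrate in $x$. By Fubini's theorem and Lemma \ref{lem:mu}, $T_k\le C_1(E_k+I^+)$. On the other hand, (A) and \eqref{eq:xi} give $I_k\ge I^+-\ve T_k$. Thus
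$$
E_k+I_k\ge\frac12(E_k+I^+)+\Big(\frac1{2C_1}-\ve\Big)T_k . \qedhere
$$
\end{proof}

We turn to (B) and (C). In this section, $c$ is any number for which (C) holds. We set
$$
c_0=(1-\beta/2)^{1/N}c,\qquad c_1=\frac{c_0+c}{2},\qquad Z=\{y\in\Om:R(y)\le c_1\},
$$
and
$$
\cE=E_k\ \text{ under (B)},\qquad\cE=E_k+c^{2k}|Z|\ \text{ under (C)}.
$$

\begin{lem}\label{lem:majorant}
Assume {\rm(B)} or {\rm(C)}. There is a function $M\ge\mu$ on $\pa\Si$ such that
\begin{equation}\label{eq:majorant}
u^k\Theta^2\le C\min\{1,R/r\}^{1/2}M^2\ \text{ on }\Ga_1,\qquad\int_{\pa\Si}\frac{M^2}{r}\,dS\le C\cE .
\end{equation}
In particular, $T_k\le C\cE$. Under {\rm(C)}, we also have $u^k\Theta^2\le C\mu^2$ on $\Ga_1\cap\{R>c_0\}$.
\end{lem}

\begin{proof}
Assume (B). For $0<t<1$, the function $u_t(x)=t^2u(x/t)$ is a torsion function of $t\,\Om\subset\Om$. Testing the two equations with $(u_t-u-s)_+$, for $s>0$, shows that $u_t\le u$. Differentiating at $t=1$, we get
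$$
\lan y,\na u(y)\ran\le2u(y)\quad\text{in }\Om\setminus\{0\}.
$$
Let $x$ be a half-ball point and $S$ the patch in (b). At $y\in S'$, the last inequality and \eqref{eq:two} give $0\ge rR(x)/L-CrG_*$. So \eqref{eq:easy} holds at $x$ as well, and we take $M=\mu$.

Assume (C). Let $x$ be a half-ball point, let $S$ be the set in (c), and take $\kappa=\beta/4$. Then $S'\subset\Om$ and $|S'|\ge(1-\beta/2)|B_{R(x)}|/2$. Since $1-\beta\le(1-\beta/2)^2$, hypothesis (C) gives $R(x)\le c_0$. This proves the last assertion. If $\de$ is small, then $R(y)\le(c_1/c_0)R(x)$ on $S'$, so that $S'\subset Z$. By \eqref{eq:comparable},
$$
R(x)\le C\,\omega(x),\qquad\text{where}\quad\omega(x)=\int_{\{y\in Z:\,|y-x|\le4R(y)\}}R(y)^{1-N}dy .
$$
Consequently $u^k\Theta^2\le c^{2k}R^2\le C(R/r)\,c^{2k}r\,\omega$ at $x$, where $R/r\le L$. By Fubini's theorem, $\int_{\pa\Si}\omega\,dS\le C|Z|$. We may therefore take $M^2=\mu^2+c^{2k}r\,\omega$.
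\end{proof}

Lemma \ref{lem:majorant} only gives $|I_k|\le C\cE$. To gain a small factor we use the fact that $\na^2(g-g_0)$, although not small, has small averages. We must first discard the points at which $u$ is too small for Lemma \ref{lem:two} to reach all nearby points. Given a small $\tau>0$, we call $x\in\Ga_1$ \emph{thin} if $u(x)\le\tau rR(x)$, and \emph{thick} otherwise. We set $w=u^k\Theta^2$ at thin points, and $w=0$ on the rest of $\pa\Si$. The constants below do not depend on $\tau$.

\begin{lem}\label{lem:thin}
Assume {\rm(B)} or {\rm(C)}. Then $\int_{\pa\Si}w\,r^{-1}dS\le C\cE/|\log\tau|$.
\end{lem}

\begin{proof}
For $s\in[\tau,\tau^{1/2}]$ let
$$
X_s=\Big\{y\in\Ga_1:\ \frac{s}{16}\le\frac{u(y)}{|y|R(y)}\le16s\Big\}.
$$
Let $x$ be thin, and put $\ell=sr$ and $R=R(x)$, so that $u(x)\le R\ell$. We claim that
\begin{equation}\label{eq:thin}
w(x)\le Cs^{1/2}M(x)^2+C\ell^{1-N}\int_{X_s\cap B_{2\ell}(x)}u^k\Theta^2\,dS .
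\end{equation}
If $R\le10\ell$, this follows from \eqref{eq:majorant}. Otherwise $|\na u(x)|^2\ge4R^2/5$. On the set
$$
S=\pa\Si\cap B_{\ell/4}\Big(x+\ell\,\frac{\na u(x)}{|\na u(x)|}\Big)
$$
we then have $R\ell/2\le p\le3R\ell$. Since $\na u(x)$ is tangent and $s$ is small, $S$ is an $(\ell,L_1)$-patch, with $L_1$ depending only on $N$. We apply Corollary \ref{cor:two} to $S$, and note that $u(x)^kG_*^2\le s^{1/2}M(x)^2$.

If $G_*>\de R$, then \eqref{eq:thin} is immediate. If $G_*\le\de R$ and $\de$ is small, then $R\ell/4\le u\le4R\ell$ on $S'$, and so $S'\subset X_s$. Moreover, $u(x)\le Cu(y)$ and $\Theta(x)\le2\Theta(y)+CG_*$ for $y\in S'$. Averaging over $S'$ gives \eqref{eq:thin}.

We divide \eqref{eq:thin} by $r$ and integrate, obtaining
$$
\int_{\pa\Si}\frac wr\,dS\le C\tau^{1/4}\cE+C\int_{X_s}\frac{u^k\Theta^2}{r}\,dS .
$$
Now we average over $s\in[\tau,\tau^{1/2}]$ with respect to $ds/s$. A given point belongs to $X_s$ only for a set of values of $s$ of measure at most $\log256$. So the average of the last integral is at most $CT_k/|\log\tau|\le C\cE/|\log\tau|$.
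\end{proof}

\begin{prop}\label{prop:BC}
Assume {\rm(B)} or {\rm(C)}, and let $\sigma>0$. If $\ve$ is small, depending also on $\sigma$, then $I_k\ge-\sigma\cE$.
\end{prop}

\begin{proof}
Let $\xi'$ denote the first $N-1$ components of $\xi$. Put $W=u^k\,\xi'\otimes\xi'$ on $\Ga_1$, and $W=0$ on the rest of $\pa\Si$. Then $|W|\le u^k\Theta^2$ on $\Ga_1$.

\emph{Step 1.} We claim that if $x,y\in\pa\Si\setminus\{0\}$ and $|x-y|\le\tau^2\min\{|x|,|y|\}$, then
\begin{equation}\label{eq:pair}
|W(x)-W(y)|\le w(x)+w(y)+C\tau^{1/2}Q^2,\qquad Q=M(x)+M(y).
\end{equation}
Suppose that $x$ is thick, and put $\ell=\tau^2r$ and $R=R(x)$. Since $\tau rR<u(x)\le R^2/2$, we have $R>2\tau r$ and $R\ell<\tau u(x)$. So $y$ is $(\ell,2)$-reachable, and the quantity $G$ of Lemma \ref{lem:two} satisfies $u(x)^{k/2}G\le C\tau^{1/2}Q$.

If $G>\de R$, then $|W(x)|\le u(x)^kR^2\le C\tau Q^2$. If $G\le\de R$, then $y\in\Ga_1$ and
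$$
|u(y)-u(x)|\le CR\ell\le C\tau u(x),\qquad|\xi(y)-\xi(x)|\le CG+C\tau^2|V(x)|\le C\big(G+\tau\Theta(x)\big).
$$
In the last step we used $|V(x)|\le r+R\le R/\tau$. Since $u(x)^{k/2}\Theta(x)\le CQ$, in this case
$$
|W(x)-W(y)|\le Cu(x)^k\big(\Theta(x)+G\big)\big(G+\tau\Theta(x)\big)\le C\tau^{1/2}Q^2 .
$$
We have shown that either \eqref{eq:pair} holds or $|W(x)|\le w(x)+C\tau Q^2$. The latter is trivially true if $x$ is not thick. The same alternative holds with $x$ and $y$ exchanged, and \eqref{eq:pair} follows.

\emph{Step 2.} We regard $W$ as a function of $x'$, and put $f=g-g_0$. For tangent vectors, $\II(\zeta,\zeta)\,dS=\na^2g(\zeta',\zeta')\,dx'$. By \eqref{eq:xi} and the convexity of $g_0$,
$$
I_k=\int_{\RR^{N-1}}\na^2g:W\,dx'\ge\int_{\RR^{N-1}}\na^2f:W\,dx' .
$$
Cover $\RR^{N-1}\setminus\{0\}$ with balls $D_j$ of bounded overlap, with centers at distance $r_j$ from the origin and radii $\tau^2r_j/C$. We choose $C$ so that \eqref{eq:pair} applies to any two points lying over the same ball. Let $\chi_j$ be a subordinate partition of unity with $|\na\chi_j|\le C/(\tau^2r_j)$, and let $W_j$ be the mean of $W$ over $D_j$. Then
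$$
\int\na^2f:W=\sum_j\int\chi_j\na^2f:(W-W_j)+\sum_jW_j:\int\chi_j\na^2f .
$$
We have $|\na^2f|\le C/r_j$ on $D_j$. By \eqref{eq:pair}, the first sum is at most $C\int_{\pa\Si}(w+\tau^{1/2}M^2)r^{-1}dS$ in absolute value. An integration by parts gives $|\int\chi_j\na^2f|\le C\theta|D_j|/(\tau^2r_j)$, so the second sum is at most $C\theta\tau^{-2}T_k$ in absolute value. By Lemmas \ref{lem:majorant} and \ref{lem:thin},
$$
I_k\ge-C\Big(\frac1{|\log\tau|}+\tau^{1/2}+\frac{\theta}{\tau^2}\Big)\cE .
$$
We choose first $\tau$ and then, by \eqref{eq:theta}, $\ve$.
\end{proof}

Proposition \ref{prop:A}, Lemma \ref{lem:majorant} and Proposition \ref{prop:BC} with $\sigma=1/4$ give the following form of \eqref{eq:intro coercive}.

\begin{thm}[Coercivity]\label{thm:coercive}
Assume {\rm(A)} or {\rm(B)}, and let $\ve$ be small. Then every torsion function with $E_k+T_k<\infty$ satisfies $E_k+I_k\ge E_k/2+T_k/C$.
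\end{thm}

\section{Rigidity and stability: proofs of Theorems \ref{thm:serrin}, \ref{thm:alex} and \ref{thm:stab}}\label{sec:rigidity}

All the rigidity statements reduce to the following observation.

\begin{lem}\label{lem:equality}
If $E_k=T_k=0$, then $\Om$ is a sector centered at the vertex or a ball contained in $\Si$. In both cases $u=(\rho^2-|x-z|^2)/2$ in $\Om$, where $z$ is the center and $\rho$ the radius. A ball cannot satisfy {\rm(B)}, nor {\rm(C)} with $c=\rho$.
\end{lem}

\begin{proof}
Since $A=0$, both $V$ and $R$ are constant, say $V=z$ and $R=\rho$. Thus $u$ has the stated form. As $u=0$ on $\Ga_0$, the set $\Om$ is open and closed in $\ol\Si\cap B_\rho(z)$. If $\Ga_1\ne\emptyset$, then $T_k=0$ gives $z=0$, and $\Om$ is the sector. Otherwise $\Om$ is open and closed in $B_\rho(z)$, so it is this ball. It clearly violates (C). Under (B) its closure would contain the origin, and so $\Si$ would contain an open half-space. This is impossible, since $g>0$ away from the origin for small $\ve$.
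\end{proof}

In case (C) we shall use a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,c_1^2]$ and to $0$ on $[c_2^2,\infty)$, where $c_2=(c_1+c)/2$. We choose it with $c^2|\chi'|+c^4|\chi''|\le C$.

\begin{proof}[Proof of Theorem \ref{thm:serrin}]
By \eqref{eq:over} and Lemma \ref{lem:vertex}, $P/r$ is integrable on $\Ga_1$, so $T_1<\infty$. For small $s>0$, the level set $\{u=s\}$ avoids the vertex, and $|\na u|\ge c/2$ on it. It meets $\pa\Si$ orthogonally, because $u_\nu=0$. Hence $\{u>s\}$ is a finite union of regular domains with torsion function $u-s$, and the area of $\{u=s\}$ is at most $2N|\Om|/c$.

We write \eqref{eq:id serrin} for $u-s$, with $z=0$, and let $s\to0$. The right-hand side tends to zero by \eqref{eq:over}. On the left we use monotone convergence in $\Om$ and dominated convergence on $\Ga_1$. We find that $E_1<\infty$ and $E_1+I_1=0$, which is \eqref{eq:zero}.

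Under (A) or (B), Theorem \ref{thm:coercive} now gives $E_1=T_1=0$.

Assume (C). By \eqref{eq:over}, $\chi(P)$ vanishes near $\Ga_0$. Green's formula and \eqref{eq:P} give
$$
N\int_\Om\chi(P)\,dx=-\int_\Om u\,\De\big(\chi(P)\big)\,dx-2\int_{\Ga_1}u\,\chi'(P)\,\II(\na u,\na u)\,dS .
$$
Since $|\na P|^2\le4P|A|^2$, we have $|\De(\chi(P))|\le Cc^{-2}|A|^2$. Where $\chi'(P)\ne0$ we have $R>c_0$. There, by \eqref{eq:xi} and Lemma \ref{lem:majorant}, $u|\II(\na u,\na u)|\le C\mu^2/r$. So Lemma \ref{lem:mu} yields $c^2|Z|\le CE_1$, that is, $\cE\le CE_1$. Proposition \ref{prop:BC}, with $\sigma$ small, gives $I_1\ge-E_1/2$. Hence $E_1=0$, and then $T_1\le C\cE=0$.

In all cases we conclude by Lemma \ref{lem:equality}, where $\rho=c$ by \eqref{eq:over}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alex}]
The conormal of $\pa\Ga_0$ in $\Ga_0$ is $\nu$, which is orthogonal to $x$. So Minkowski's formula has no boundary term, and it reads
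$$
(N-1)|\Ga_0|=H\int_{\Ga_0}\lan x,n\ran\,dS=HN|\Om| .
$$
Thus $H>0$, and the right-hand side of \eqref{eq:id HK} vanishes. Let $u$ be the torsion function of $\Om$. By Lemma \ref{lem:vertex} and the proof of Lemma \ref{lem:identities}, $E_0+T_0<\infty$. Identity \eqref{eq:id HK} becomes
\begin{equation}\label{eq:cmc}
E_0+I_0+Y=0,\qquad Y=\frac{N-1}{c}\int_{\Ga_0}(|\na u|-c)^2\,dS .
\end{equation}
Under (A) or (B), Theorem \ref{thm:coercive} gives $E_0=T_0=0$.

Assume (C). We multiply the equation by $\chi(P)^2$ and integrate by parts. On $\Ga_0$, the function $\chi(P)$ vanishes unless $|\na u|\le c_2$. Hence
$$
N\int_\Om\chi(P)^2dx=\int_{\Ga_0}\chi(P)^2|\na u|\,dS+4\int_\Om\chi(P)\chi'(P)\lan A\na u,\na u\ran\,dx\le CY+C\int_\Om\chi(P)|A|\,dx .
$$
By Young's inequality, $|Z|\le\int_\Om\chi(P)^2dx\le C(E_0+Y)$. So $\cE\le C(E_0+Y)$. Proposition \ref{prop:BC}, with $\sigma$ small, and \eqref{eq:cmc} give $E_0+Y=0$, and then $T_0\le C\cE=0$. We conclude again by Lemma \ref{lem:equality}.
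\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Part (i) follows from \eqref{eq:id HK}, Theorem \ref{thm:coercive} with $k=0$, and Lemma \ref{lem:equality}.

For (ii), we first check that $u\ge\de_{\Ga_0}^2/C$ in $\Om$. Let $x\in\Om$ and $d=\de_{\Ga_0}(x)$. The curves in \eqref{eq:curves} show that $\ol\Si\cap B_{d/2}(x)\subset\Om$. After flattening $\pa\Si$ and reflecting, $u$ becomes a nonnegative supersolution of a uniformly elliptic equation in divergence form, in a ball of radius $d/C$ about the image of $x$. The concentric ball with a quarter of that radius contains the image of a ball $B\subset\Si$ of radius comparable to $d$. Comparison with the torsion function of $B$ gives $u\ge d^2/C$ on the inner half of $B$. The weak Harnack inequality then gives $u(x)\ge d^2/C$.

By \eqref{eq:K} and Theorem \ref{thm:coercive}, it follows that
$$
\int_\Om|V-z|^2dx\le CK^2E_1\le2CK^2(E_1+I_1).
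$$
On $\Ga_0$ we have $|\na u|-\lan x-z,n\ran=-\lan V-z,n\ran$. So \eqref{eq:id trace} and \eqref{eq:id serrin} give
$$
m\,\|V-z\|_{L^2(\Ga_0)}^2\le C(1+K^2)(E_1+I_1)\le C(1+K^2)\,\big\||\na u|^2-c^2\big\|_{L^2(\Ga_0)}\|V-z\|_{L^2(\Ga_0)} .
$$
We finish as in \cite{PPR}, using that on $\Ga_0$
$$
\big||x-z|-c\big|\le|V-z|+\big||\na u|-c\big|\le|V-z|+m^{-1}\big||\na u|^2-c^2\big| . \qedhere
$$
\end{proof}

\section{Nonspherical solutions: proofs of Theorem \ref{thm:counter} and Corollary \ref{cor:sharp}}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
After a rotation, $\Si_1$ coincides with $\{x_N>0\}$ in a conical neighborhood of $e_1$. Write $x'=(x_1,x'')$, with $x''\in\RR^{N-2}$. For small $\tau$ and $s$ put
$$
\varphi(x')=\tau\,\frac{|x''|^4}{x_1^3}+s\,\frac{|x''|^2}{x_1}.
$$
Using a fixed $0$-homogeneous cut-off, we deform $\Si_1$ into a smooth cone $\Si_{\tau,s}$ that equals $\{x_N>\varphi(x')\}$ in a smaller conical neighborhood of $e_1$. Fix $\lambda$ so large that this neighborhood contains $B_3(\lambda e_1)$. We look for a solution close to the unit half-ball centered at $\lambda e_1$.

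\emph{Step 1: the equation.} On $B_2\cap\{y_N\ge0\}$ consider the Fermi coordinates
$$
X(y)=\big(\lambda e_1+y',\,\varphi(\lambda e_1+y')\big)-y_N\nu .
$$
The Euclidean metric pulls back to a metric $\mathfrak g$ with $\mathfrak g_{iN}=\de_{iN}$. We extend it evenly to a Lipschitz metric on $B_2$. It is invariant under $y''\mapsto-y''$ and under $y_N\mapsto-y_N$, and we consider only functions with these two symmetries.

Fix $q>N$. For small $\psi\in W^{2-1/q,q}(\Sph^{N-1})$, with harmonic extension $\bar\psi\in W^{2,q}(B_1)$, let $\Psi(y)=(1+\bar\psi(y))y$. This map preserves the two half-spaces, and $\mathfrak g$ is smooth on each of them and continuous across their interface. Hence $\Psi^*\mathfrak g$ belongs to $W^{1,q}(B_1)$ and depends smoothly on $(\tau,s,\psi)$. So does the solution $v\in W^{2,q}(B_1)$ of
$$
-\De_{\Psi^*\mathfrak g}\,v=N\ \text{ in }B_1,\qquad v=0\ \text{ on }\Sph^{N-1}.
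$$
We obtain a smooth map
$$
\cF(\tau,s,\psi)=\big(|\na v|^2_{\Psi^*\mathfrak g}-1\big)\big|_{\Sph^{N-1}}\in W^{1-1/q,q}(\Sph^{N-1}),\qquad\cF(0,0,0)=0 .
$$
The function $v$ is positive in $B_1$ and even in $y_N$. Therefore each zero of $\cF$ gives a solution $u=v\circ(X\circ\Psi)^{-1}$ of \eqref{eq:torsion}--\eqref{eq:over}, with $c=1$, in the domain $\Om=X(\Psi(B_1\cap\{y_N\ge0\}))$. It has the stated regularity, with $\alpha=1-N/q$.

\emph{Step 2: the linearization.} Consider a variation $(\dot s,\psi)$ at $(0,0,0)$, and put $\dot\varphi=\dot s|x''|^2/x_1$. The unperturbed solution is $(1-|y|^2)/2$, where $y=x-\lambda e_1$. Its shape derivative $h$ is harmonic in the half-ball, and on the hemisphere $\Sph^{N-1}_+$ it equals the normal velocity of the boundary. Linearizing the Neumann condition, and using the homogeneity of $\dot\varphi$, we get
$$
\pa_Nh=\dot\varphi-\lan y',\na\dot\varphi\ran=\lambda\,\pa_1\dot\varphi\quad\text{on }\{y_N=0\}.
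$$
The derivative of $\cF$ is $2(h-\pa_rh)$ on $\Sph_+^{N-1}$, where $\pa_r$ is the radial derivative in $y$.

For $\dot s=0$ we have $h=\bar\psi$. So $\pa_\psi\cF$ is twice the difference of the identity and the Dirichlet-to-Neumann operator of the ball. It is Fredholm of index zero, and it multiplies spherical harmonics of degree $j$ by $2(1-j)$. Among symmetric functions, its kernel is spanned by $y_1$, and its range consists of the functions orthogonal to $y_1$.

For $\dot s=1$ and $\psi=0$, Green's formula for $h$ and $y_1$ gives
$$
\int_{\Sph^{N-1}_+}y_1(h-\pa_rh)\,dS=-\lambda\int_{|y'|<1}y_1\,\pa_1\dot\varphi\,dy'=-\frac\lambda2\int_{|y'|<1}(1-|y'|^2)\,\pa_{11}\dot\varphi\,dy'<0,
$$
because $\pa_{11}\dot\varphi=2|x''|^2/x_1^3$. Thus the derivative of $\cF$ with respect to $(s,\psi)$, with $\psi\perp y_1$, is an isomorphism. By the implicit function theorem, there are zeros $(\tau,s(\tau),\psi(\tau))$ of $\cF$ that tend to $0$ with $\tau$.

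\emph{Step 3: the solution is not spherical.} Let $\tau\ne0$ be small, and suppose that $\Ga_0$ lies on a sphere with center $z$. By symmetry $z''=0$, and $z_1\neq0$ because $z$ is close to $\lambda e_1$. By uniqueness for the Cauchy problem and analyticity, $\na u$ is parallel to $x-z$ throughout $\Om$. Near $\pa\Ga_0$ the gradient does not vanish, so the Neumann condition gives $\lan z,\nu\ran=0$ on an open subset of $\Ga_1$. This means that $z_1\pa_1\varphi=z_N$ on an open set. But $\pa_1\varphi=-3\tau|x''|^4/x_1^4-s|x''|^2/x_1^2$ is not constant on any open set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Suppose that $\Si_0$ is $C^2$ and $H_{\Si_0}>0$. Then, for suitable $\La$ and $\beta$, all smooth cones that are close enough to $\Si_0$ in $C^2$ satisfy \eqref{eq:almost} and (A) with $\ve=\ve_0$. So Theorem \ref{thm:serrin} applies to them.

For the other assertions, fix a unit vector $e\in\RR^{N-1}$, and let $l(x')=\lan\na g_0(e),x'\ran$. Let $\zeta_t$ be a $0$-homogeneous cut-off at angular scale $t$ about $e$, and put $g_t=g_0+\zeta_t(l-g_0)$. The function $l-g_0$ vanishes, together with its gradient, on the ray through $e$. Hence $|g_t-g_0|\le C\La t^2|x'|$ and $|\na^2g_t|\le C\La/|x'|$. If $g_0$ is $C^2$ and $H_{\Si_0}=0$ over $e$, then $\na^2g_0(e)=0$ by convexity, and $g_t\to g_0$ in $C^2(\Sph^{N-2})$ as $t\to0$.

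We smooth $g_t$ by averaging over rotations close to the identity. This keeps it linear near $e$. Theorem \ref{thm:counter}, applied to the resulting cones, proves (ii) and the remaining implication in (i).
\end{proof}

\section{Additional remarks}\label{sec:remarks}

\subsection{Other classes of solutions}
In cases (A) and (B), condition \eqref{eq:over} serves only to obtain \eqref{eq:zero} with convergent integrals. In \cite{PPR,PT} one assumes instead that $u\in W^{1,\infty}\cap W^{2,2}$, and that $|\na u|=c$ on the smooth hypersurface $\Ga_0\cap\Si$. For such solutions \eqref{eq:zero} follows from \cite[(1.3)]{PPR}. So these two cases of Theorem \ref{thm:serrin} hold in that class too.

\subsection{The cones \texorpdfstring{\eqref{eq:example}}{of the example} and the size of \texorpdfstring{$\ve_0$}{epsilon0}}
The section of \eqref{eq:example} at $x_N=1$ is the set $\{|x''|^2+x_1^4-\tau x_1^2<1\}$. For $\tau=0$ it is convex, and the Hessian of its defining function has rank at least $N-2$. On each tangent hyperplane the rank is then at least $N-3\ge1$, so the cone has positive mean curvature. For $\tau>0$ the curvature in the direction $e_1$ is negative where $x_1=0$. Thus, for small $\tau>0$, these cones are nonconvex and satisfy (A).

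We do not obtain an explicit range for $\tau$, or an explicit value of $\ve_0$. The only step that is not effective is the compactness argument in Lemma \ref{lem:geometry}, which involves cones and balls but not solutions of \eqref{eq:torsion}.

\end{document}
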